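\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bq}{{\bar q}}
\newcommand{\bU}{{\bar U}}
\newcommand{\bM}{{\bar M}}
\newcommand{\bom}{{\boldsymbol\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Instability of the Peanut Solution by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A peanut solution is a closed, rotationally symmetric mean curvature flow that shrinks to a point and has a cylinder as its tangent flow. Angenent, Daskalopoulos and Sesum proved that arbitrarily small perturbations of a $4$-peanut can produce a spherical singularity, and can also produce a nondegenerate neckpinch. In this paper we give a short proof of their theorem. We measure how far in time the perturbed flow lags behind the peanut. Monotonicity of this lag along the profile is preserved, and an explicit cubic subsolution shows that its direction decides the type of the singularity. The proof needs no spectral decomposition, degree theory or matched barriers. It also gives an explicit curve of initial data through the peanut, with round points on one side and nondegenerate neckpinches on the other.
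\end{abstract}

\maketitle

\section{Introduction}

We study closed embedded hypersurfaces $M_t\subset\R^{n+1}$, $n\ge2$, that move by Mean Curvature Flow,
\begin{equation}
\partial_tX=-H\nu, \tag{MCF}
\end{equation}
up to their first singular time $T_*$. Here $\nu$ is the outer unit normal. The question is how the singularity depends on the initial hypersurface. A convex hypersurface shrinks to a round point \cite{Hu84}, while a dumbbell with a thin neck pinches. Hamilton predicted that between these two behaviors lie flows which shrink to a point without becoming convex. These \emph{peanut solutions} were constructed in \cite{AAG}, and with precise asymptotics in \cite{AV}.

Such borderline behavior should disappear under perturbation, and much is now known in this direction. The stability of neckpinches is studied in \cite{SS,SX,CDS}. In \cite{Sz,Sz2,DHS} it is shown, for surfaces and for mean convex hypersurfaces, that generic flows have only spherical and nondegenerate cylindrical singularities. These genericity theorems do not say which of the two types occurs near a given flow. For the $4$-peanuts of \cite{AV}, Angenent, Daskalopoulos and Sesum \cite{ADS} proved that both occur. We use their terminology.

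\begin{definition}\label{def-neck}
The flow has a \emph{spherical} singularity, or a \emph{neckpinch}, at $(0,T_*)$ if $M_t/\sqrt{T_*-t}$ converges in $C^\infty_{\rm loc}$ to a round sphere, or to a round cylinder $\R\times\mathbb S^{n-1}$, respectively. A neckpinch is \emph{nondegenerate} if every nonflat smooth limit of flows
\begin{equation}\label{eq-blowup}
\lambda_i\bigl(M_{t_i+t/\lambda_i^2}-X_i\bigr),\qquad t\le0,
\end{equation}
with $X_i\in M_{t_i}$, $(X_i,t_i)\to(0,T_*)$ and $\lambda_i\to\infty$, is a round cylinder $\R\times\mathbb S^{n-1}$.
\end{definition}

Let $\bM_t$ be a $4$-peanut with singular time $T$, profile $\bU(x,t)$ and rescaled profile $\bu(y,\tau)$; see Section~\ref{sec-peanut}. At a time $t_0=T-e^{-\tau_0}$ we consider two families of perturbations. The first has the profiles
\begin{equation}\label{eq-family1}
U_\epsilon(x)=\bU(x,t_0-\epsilon x^2).
\end{equation}
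The second is the family of \cite{ADS}. Its rescaled profiles are
\begin{equation}\label{eq-family2}
u_{\epsilon,\bom}(y)=\bu(y,\tau_0)+\epsilon\,\eta_0(y/\ell_0)\bigl(\Omega_0+\Omega_2(y^2-2)\bigr),\qquad\bom=(\Omega_0,\Omega_2)\in\mathbb S^1.
\end{equation}
Here $\eta_0$ is a smooth even cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and $2\ell_0$ is smaller than the half-length of the rescaled peanut. Our goal is a new proof of the following result.

\begin{theorem}\label{thm-main}
Let $\bM_t$ be a $4$-peanut, and let $t_0<T$ be sufficiently close to $T$. Every $C^\infty$ neighborhood of $\bM_{t_0}$ contains a hypersurface whose flow develops a spherical singularity, and one whose flow develops a nondegenerate neckpinch. More precisely:
\begin{enumerate}[\upshape(a)]
\item For every small $\epsilon\neq0$, the flow starting from \eqref{eq-family1} has a spherical singularity if $\epsilon<0$, and a nondegenerate neckpinch if $\epsilon>0$.
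\item For every small $\epsilon>0$ there are $\bom_s,\bom_c\in\mathbb S^1$ such that the flow starting from \eqref{eq-family2} has a spherical singularity if $\bom=\bom_s$, and a nondegenerate neckpinch if $\bom=\bom_c$.
\end{enumerate}
The neckpinches are of Type I and are the only singular points at the first singular time.
\end{theorem}

The first assertion, in the form (b), is \cite[Theorem 1.1]{ADS}. Part (a), in which no parameter has to be tuned, appears to be new. We do not discuss the second theorem of \cite{ADS}, on ancient ovals.

The proof in \cite{ADS} follows the Hermite components of the perturbation until they overtake those of the peanut. This requires an inner-outer estimate, two shooting arguments, and barriers matched to the Bowl soliton. We instead compare the perturbed flow, at its own singular time, with the time translate of the peanut that becomes singular at the same moment. Only the definition of a $4$-peanut is taken from \cite{ADS}. Apart from the maximum principle and standard parabolic theory, we use two classical results, stated in Section~\ref{sec-oneneck}.

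Several ideas come from earlier work. Time translates serve as barriers in \cite[Section 4]{ADS} and in \cite{Sz2}. Counting intersections of profiles is the method of \cite{AAG}. The principle that a difference of solutions with few sign changes cannot follow a high eigenfunction is familiar from the semilinear heat equation; see \cite{HV,MM} for generic blow-up in that setting. Much of Section~\ref{sec-oneneck} is known in some form \cite{AAG,Hu90,SS}, and we include short proofs.

\section{The peanut solution}\label{sec-peanut}

\subsection{Coordinates and equations}
Write $X=(x,x')\in\R\times\R^n$ and $r=|x'|$. We call a smooth closed hypersurface \emph{symmetric} if it has the form $\{r=U(x),\ |x|\le a\}$, where $U$ is even, and is smooth and positive on $(-a,a)$. The points $x=\pm a$ are its \emph{tips}. Let $\nu^x$ and $\nu^r$ be the axial and radial components of $\nu$. The principal curvatures are the curvature $\kappa$ of the profile and, with multiplicity $n-1$, $k=\nu^r/r$. At the tips $k=\kappa=H/n$. The letters $c$ and $C$ denote positive constants that may depend on the flows in question.

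For symmetric hypersurfaces (MCF) becomes
\begin{equation}\label{eq-U}
U_t=\frac{U_{xx}}{1+U_x^2}-\frac{n-1}{U}.
\end{equation}
The function $q=U^2$ satisfies
\begin{equation}\label{eq-q}
q_t=D\,(q_{xx}+2)-2n=-\frac{2H}{k},\qquad D=\frac{4q}{4q+q_x^2}.
\end{equation}
If $H>0$ at the tips, then $q$ is smooth up to the tips, and $q_x=-2/k$ at $x=a(t)$. Given a singular time $T$, we set $\tau=-\log(T-t)$, $y=x/\sqrt{T-t}$ and $u=U/\sqrt{T-t}$, so that
\begin{equation}\label{eq-u}
u_\tau=\frac{u_{yy}}{1+u_y^2}-\frac y2u_y-\frac{n-1}{u}+\frac u2.
\end{equation}
Along any mean curvature flow, $H$ and the Cartesian components of $\nu$ solve
\begin{equation}\label{eq-jacobi}
(\partial_t-\Delta)f=|A|^2f.
\end{equation}
So does $X\cdot\nu+2(t-t_1)H$, for any $t_1$ (see \cite{Sm}).

\subsection{What we assume about the peanut}
Bars will indicate quantities that belong to the peanut. Let $H_4(y)=y^4-12y^2+12$. According to \cite[Section 2]{ADS}, a \emph{$4$-peanut} is a symmetric solution with the following properties, for all large $\tau$ and for certain positive constants $K_0,\rho,\ell,\delta$. For $|y|\le2\rho e^{\tau/4}$ the function $e=\bu-\sqrt{2(n-1)}+K_0e^{-\tau}H_4$ satisfies%
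\footnote{In \cite{ADS} the bounds for $\bu_y$ and $\bu_{yy}$ are printed with the opposite sign of $K_0$. We use the sign that agrees with the bound for $\bu$.}
\begin{equation}\label{eq-inner}
\max\bigl\{|e|,\ (1+|y|)|e_y|,\ |e_{yy}|\bigr\}\le\delta(1+|y|)^4e^{-\tau}.
\end{equation}
For $|y|\ge\ell$, with $\tilde K_0=2\sqrt{2(n-1)}\,K_0$,
\begin{equation}\label{eq-outer}
\bigl|\bu^2-2(n-1)+\tilde K_0e^{-\tau}y^4\bigr|\le\delta e^{-\tau}y^4\qquad\text{and}\qquad\bu_\tau>0.
\end{equation}
As in \cite{ADS}, $\delta$ is small; $\delta\le K_0/20$ is enough for us. We may assume $\ell\ge3$.

\subsection{The shape of the peanut at late times}

\begin{definition}
A rotationally symmetric function $f$ on a symmetric hypersurface has a \emph{descent} if $f(x_1)>0>f(x_2)$ for some $0\le x_1<x_2\le a$. A symmetric hypersurface is \emph{admissible} if $H>0$ and $\nu^x$ has no descent.
\end{definition}

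Since $\nu^x=-U_x\nu^r$, the last condition says that there is no neck except possibly at $x=0$.

\begin{lemma}\label{lem-peanut}
There is a $\bar t<T$ such that the following hold for $\bar t\le t<T$, with $s=T-t$.
\begin{enumerate}[\upshape(a)]
\item For $|x|\le\bar a(t)$,
\[
-C(s^2+x^4)\le\bq(x,t)-2(n-1)s\le Cs^2-cx^4.
\]
In particular $cs^{1/4}\le\bar a(t)\le Cs^{1/4}$.
\item $0<\bq_{xx}(0,t)\le Cs$.
\item $\bM_t$ is admissible and satisfies $X\cdot\nu>0$. The same is true of every symmetric hypersurface that is sufficiently $C^2$ close to $\bM_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq-inner} on $|y|\le\ell$ and from \eqref{eq-outer} on $|y|\ge\ell$.

Since $H_4'=4y(y^2-6)$ and $H_4''=12(y^2-2)$, the bound \eqref{eq-inner} gives
\[
\bu_{yy}>0\text{ on }[0,1],\quad\bu_y>0\text{ on }[1,2],\quad\bu_{yy}<0\text{ on }[2,3],\quad\bu_y<0\text{ on }[3,\ell].
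\]
At a critical point with $y\ge\ell$, \eqref{eq-u} and \eqref{eq-outer} would give $\bu_{yy}=\bu_\tau+\frac{n-1}{\bu}-\frac\bu2>0$. Each such point would be a strict local minimum. It would be followed by a local maximum, because $\bu$ vanishes at the tip, so there is no such point. Hence $\nu^x$ has exactly two zeros in $[0,\bar a]$. Both are simple, one is $x=0$, and $\nu^x$ changes from negative to positive at the other.

For large $\tau$ we have $X\cdot\nu=r\nu^r+x\nu^x>0$. Indeed, $\nu^x>0$ for $y\ge3$, and $\bu$ is $C^1$ close to $\sqrt{2(n-1)}$ for $|y|\le3$. Fix a time $t_1$ at which $X\cdot\nu\ge c>0$. By \eqref{eq-jacobi} and the maximum principle,
\[
2(t-t_1)H\ge c-X\cdot\nu\qquad\text{for }t\ge t_1.
\]
The peanut shrinks to the origin by (a), so $H>0$ for $t$ near $T$. All these properties persist under symmetric perturbations that are small in $C^2$.
\end{proof}

\section{Set up and outline of the proof}\label{sec-setup}

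\subsection{The time lag}
Let $W$ be the open region enclosed by $\bM_{\bar t}$. The hypersurfaces $\bM_t$, $\bar t<t<T$, foliate $W\setminus\{0\}$. Let $\Theta(X)$ be the time at which the peanut passes through $X$. The function $\Theta$ is smooth with nonzero gradient on $W\setminus\{0\}$, and $\Theta(X)\to T$ as $X\to0$.

Let $M_t$, $t_0\le t<T_*$, be the maximal solution starting from an admissible hypersurface in $W$. It remains admissible by Proposition~\ref{prop-oneneck} below, so it moves inward and stays in $W\setminus\{0\}$. We define its \emph{lag} to be the function $z=t-\Theta$ on $M_t$. Equivalently,
\begin{equation}\label{eq-lag}
U(x,t)=\bU\bigl(x,\,t-z(x,t)\bigr).
\end{equation}
Thus $z>\sigma$ at exactly those points of $M_t$ that lie outside $\bM_{t-\sigma}$.

\subsection{Evolution of the lag}
Let $\bar\nabla$ be the derivative of $\R^{n+1}$. Along any mean curvature flow,
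\[
(\partial_t-\Delta)\Theta=\bar\nabla^2\Theta(\nu,\nu)-\operatorname{tr}\bar\nabla^2\Theta.
\]
Along the peanut the left side equals $1$, and the normal is $\bar\nu=-\bar\nabla\Theta/|\bar\nabla\Theta|$. Hence on $M_t$ we have $(\partial_t-\Delta)z=\bar\nabla^2\Theta(\bar\nu,\bar\nu)-\bar\nabla^2\Theta(\nu,\nu)$. The component of $\bar\nu$ tangent to $M_t$ is $\nabla z/|\bar\nabla\Theta|$. On each compact time interval we therefore have, tips included,
\begin{equation}\label{eq-zgeom}
|(\partial_t-\Delta)z|\le C|\nabla z|.
\end{equation}

Away from the tips we also need the equation in the coordinate $x$. Evaluating all derivatives of $\bU$ at $(x,t-z)$, we obtain from \eqref{eq-lag}
\begin{gather*}
U_t=\bU_t(1-z_t),\qquad U_x=\bU_x-\bU_tz_x,\\
U_{xx}=\bU_{xx}-2\bU_{xt}z_x+\bU_{tt}z_x^2-\bU_tz_{xx}.
\end{gather*}
When we subtract the equations \eqref{eq-U} for $U$ and $\bU$, the terms $(n-1)/U$ cancel. Dividing by $-\bU_t>0$ gives
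\begin{equation}\label{eq-z}
z_t=\alpha z_{xx}+Bz_x,
\end{equation}
where
\begin{equation}\label{eq-coeff}
\alpha=\frac1{1+U_x^2},\qquad
B=\alpha\Bigl(\frac{2\bU_{xt}-\bU_{tt}z_x}{\bU_t}-\frac{\bU_{xx}(U_x+\bU_x)}{1+\bU_x^2}\Bigr).
\end{equation}

\subsection{Outline of the argument}
Both parts of Theorem~\ref{thm-main} will follow from one criterion.

\begin{proposition}\label{prop-criterion}
Let $M_t$ and $z$ be as above, and fix a sign $\pm$. Assume that there are a time $t_1\in[t_0,T_*)$ and an open interval $I$ containing $T_*-T$ such that
\begin{equation}\label{eq-hyp}
z(\cdot,t_1)\text{ is not constant, and }\pm\bigl(z(\cdot,t_1)-\sigma\bigr)\text{ has no descent for all }\sigma\in I.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item If the sign is $-$, the flow has a spherical singularity at $(0,T_*)$.
\item If the sign is $+$, the flow has a nondegenerate Type I neckpinch at $(0,T_*)$, and no other singular point at time $T_*$.
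\end{enumerate}
\end{proposition}

In Section~\ref{sec-oneneck} we show that an admissible flow either shrinks to a round point, or keeps its neck and converges to the cylinder after rescaling. In the second case, Section~\ref{sec-growth} shows that the lag varies by at least $c(T-t)^{5/4}$ across the parabolic region. The peanut's own deviation from the cylinder is only of order $(T-t)^2$ there. If the lag decreases in $|x|$, this destroys the neck (Section~\ref{sec-sphere}). If it increases, it leaves room for a smaller copy of the peanut on each side of the neck, and the two sides survive the pinch (Section~\ref{sec-neck}).

\section{Flows with at most one neck}\label{sec-oneneck}

The peanut plays no role in this section. We use the following two results.

\begin{enumerate}[(A)]
\item \emph{Interior estimates} \cite{EH}. If the graph of a bounded smooth function on $B_R\times[t_1,T_*)$, with $B_R\subset\R^n$ and $T_*<\infty$, moves by mean curvature, then its curvature is bounded on $B_{R/2}\times[t_1,T_*)$.
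\item \emph{Mean convex blow-ups} \cite{HS,Wh}; see also \cite{HK}. Let a closed embedded flow with $H>0$ reach the origin at its first singular time $T_*$. Every smooth limit of flows \eqref{eq-blowup} has nonnegative principal curvatures. Every sequence $t_i\uparrow T_*$ has a subsequence along which $M_{t_i}/\sqrt{T_*-t_i}$ converges in $C^\infty_{\rm loc}$, with multiplicity one, to a hyperplane or to a rotation of $\R^{n-j}\times\mathbb S^j(\sqrt{2j})$, $1\le j\le n$.
\end{enumerate}

Let $M_t$, $t_0\le t<T_*$, be the maximal solution starting from an admissible hypersurface. Apply the maximum principle to $H$, and to $\nu\cdot e$ on $\{X\cdot e>0\}$, where $e$ is a vector orthogonal to the axis. This shows that $M_t$ remains symmetric with $H>0$. In particular $q$, extended by zero beyond the tips, is nonincreasing in $t$ and has a limit $q(x,T_*)$.

\begin{proposition}\label{prop-oneneck}
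The hypersurfaces $M_t$ are admissible, $q(0,T_*)=0$, and one of the following holds:
\begin{enumerate}[\upshape(i)]
\item the flow has a spherical singularity at $(0,T_*)$;
\item $q_{xx}(0,t)\ge0$ for all $t$, and $M_t/\sqrt{T_*-t}$ converges in $C^\infty_{\rm loc}$ to the cylinder $r=\sqrt{2(n-1)}$.
\end{enumerate}
If $q(\xi_j,T_*)>0$ for a sequence $\xi_j\downarrow0$, then the origin is the only singular point at time $T_*$, and it is a nondegenerate Type I neckpinch.
\end{proposition}

We prepare the proof with four lemmas. The first is a weak form of Sturm's theorem, proved by the argument of \cite{Ma}.

\begin{lemma}\label{lem-sturm}
Let $f$ be a smooth rotationally symmetric function on $M_t$, $t_1\le t\le t_2$, which is even or odd in $x$ and satisfies $|(\partial_t-\Delta)f|\le C(|f|+|\nabla f|)$. If $f(\cdot,t_1)$ has no descent, then neither has $f(\cdot,t_2)$.
\end{lemma}

\begin{proof}
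The set $\mathcal R=\{0\le x\le a(t),\ t_1\le t\le t_2\}$ is a topological rectangle. We claim that each component $E$ of $\mathcal R\cap\{f\ne0\}$ meets the bottom edge. The function $e^{-2Ct}|f|$ attains its maximum over $\overline E$ at a point of $E$. By symmetry this is a spatial local maximum on $M_t$, even if it lies at the tip or at $x=0$. If it occurred at a time $t>t_1$, we would have $\nabla f=0$ and $(\partial_t-\Delta)|f|\ge2C|f|$ there, which is impossible. This proves the claim.

Now suppose that $f(x_1,t_2)>0>f(x_2,t_2)$ with $x_1<x_2$. Join these two points to the bottom edge by paths in $\{f>0\}$ and $\{f<0\}$, respectively. The paths are disjoint, so they arrive in the same order. Thus $f(\cdot,t_1)$ has a descent.
\end{proof}

The next lemma bounds the ratio of the principal curvatures, in the spirit of \cite[Section 5]{Hu90}.

\begin{lemma}\label{lem-speed}
We have $c\le-q_t\le C$ and $|A|\le C/r$ on $M_t$, uniformly in $t$.
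\end{lemma}

\begin{proof}
The function $v=-q_t=2H/k$ is positive and equals $2n$ at the tips. Differentiate \eqref{eq-q} in $t$ and use $D(q_{xx}+2)=2n-v$. At an interior point where $v_x=0$ this gives
\[
v_t=Dv_{xx}+\frac{q_x^2}{q(4q+q_x^2)}\,v\,(2n-v).
\]
By the maximum principle, $v$ stays between its initial minimum and maximum. Hence $\kappa/k=v/2-(n-1)$ is bounded, and $|A|\le Ck\le C/r$.
\end{proof}

By Lemma~\ref{lem-sturm} with $f=\nu^x$, the hypersurfaces $M_t$ are admissible.

\begin{lemma}\label{lem-ends}
If $q(\xi,T_*)>0$ for some $\xi\ge0$, then $|A|$ is bounded on $M_t\cap\{x\ge\xi\}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $R=\sqrt{q(\xi,T_*)}$. Since $U(\xi,t)>R$ and $\nu^x$ has no descent, $M_t\cap\{x>\xi,\ r<R\}$ is a cap around the tip on which $\nu^x\ge0$. By the strong maximum principle, $\nu^x>0$ on this cap for $t>t_0$. The cap is therefore the graph of a bounded function over the ball $|x'|<R$, and (A) bounds its curvature where $r<R/2$. Where $r\ge R/2$ we use Lemma~\ref{lem-speed}.
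\end{proof}

The last lemma uses an auxiliary function of the kind introduced in \cite{FM}.

\begin{lemma}\label{lem-noneck}
If $q_{xx}(0,t_1)<0$ for some $t_1$, then there is a $\mu>0$ such that $q_{xx}(0,t)\le-\mu$ for all $t$ near $T_*$.
\end{lemma}

\begin{proof}
At time $t_1$ we have $\nu^x>0$ for small $x>0$, and hence $\nu^x\ge0$ for all $x>0$. By the strong maximum principle, $q_x<0$ on $(0,a(t)]$ for $t>t_1$. Choose $t_2>t_1$ with $q_{xx}(0,t_2)<0$, and then $\mu\in(0,2)$ so that $J=q_x+\mu x\le0$ on $[0,a(t_2)]$ at time $t_2$. By \eqref{eq-q},
\[
J_t=DJ_{xx}+D_x(q_{xx}+2),\qquad D_x=\frac{4q_x(q_x^2-2qq_{xx})}{(4q+q_x^2)^2}.
\]
Suppose that $J$ has a positive maximum on $\{0\le x\le a(t),\ t_2\le t\le t_3\}$ for some $t_3<T_*$. At the maximum point $x>0$ and $t>t_2$, and $J_t\ge0$ because $a(t)$ is decreasing. If $x<a(t)$, then $q_{xx}=-\mu$, $J_{xx}\le0$ and $D_x<0$. If $x=a(t)$, then $q_{xx}\ge-\mu$, $D=0$ and $D_x=4/q_x<0$. In both cases $J_t<0$, a contradiction. So $J\le0$ for $t\ge t_2$, and the lemma follows because $J(0,t)=0$.
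\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-oneneck}]
The curvature is unbounded as $t\to T_*$ \cite{Hu84}, so Lemma~\ref{lem-ends} gives $q(0,T_*)=0$. By Lemma~\ref{lem-speed}, $q(0,t)$ is comparable to $T_*-t$. Since $k=1/U$ at $x=0$, no subsequential limit of $M_t/\sqrt{T_*-t}$ is flat. By (B) and rotational symmetry, each limit is the sphere $|X|=\sqrt{2n}$ or the cylinder $r=\sqrt{2(n-1)}$.

The scale invariant quantity $q_{xx}(0)$ equals $-2$ on the sphere and $0$ on the cylinder. If $q_{xx}(0,t)\ge0$ for all $t$, every limit is the cylinder, and (ii) holds. Otherwise every limit is the sphere by Lemma~\ref{lem-noneck}, and (i) holds.

Now assume that $q(\xi_j,T_*)>0$ with $\xi_j\downarrow0$. The flow does not shrink to a point, so (ii) holds. By Lemmas~\ref{lem-speed} and~\ref{lem-ends}, the origin is the only singular point. For $|x|\le\xi_1$ the function $q$ is positive for all $t<T_*$, so Lemma~\ref{lem-speed} gives
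\begin{equation}\label{eq-typeI}
q(x,t)\ge c(T_*-t)\qquad\text{for }|x|\le\xi_1.
\end{equation}
Hence $|A|^2\le C/(T_*-t)$, and the singularity is of Type I.

Let $N_t$ be a nonflat smooth limit of flows \eqref{eq-blowup}. Since $|A|\le C/r$, the rescaled axes stay at bounded distance from the base points, and we may assume that they converge. By \eqref{eq-typeI}, $N_t$ has distance at least $\sqrt{c|t|}$ from the limit axis. For $t<0$, each component of its profile is thus a complete curve in the half plane $r>0$. On this curve $\nu^r\ge0$, and $\kappa\ge0$ by (B). As a function of arclength, $r$ satisfies $r''=-\kappa\nu^r\le0$. A positive concave function on $\R$ is constant, so the component generates a round cylinder. There is only one component, with multiplicity one, because the profiles of $M_t$ are graphs over the axis.
\end{proof}

\section{The growth of the lag in the parabolic region}\label{sec-growth}

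In Sections~\ref{sec-growth}--\ref{sec-neck} we assume the hypotheses of Proposition~\ref{prop-criterion}. Translating the peanut in time by $T_*-T$ subtracts this constant from $z$. We may therefore assume that
\[
T_*=T\qquad\text{and}\qquad0\in I.
\]
Write $Z(y,\tau)=z(x,t)$. The main step in the proof is the following estimate.

\begin{proposition}\label{prop-growth}
Suppose that $M_t$ satisfies alternative {\upshape(ii)} of Proposition~\ref{prop-oneneck}. Then for all large $\tau$,
\begin{equation}\label{eq-growth}
\pm Z_y(y,\tau)\ge c\,e^{-5\tau/4}\,y\,(25-y^2)\qquad\text{for }0\le y\le5.
\end{equation}
Moreover, $Z(0,\tau)=o(e^{-\tau})$, and $\pm Z(2,\tau)\ge0$ for a sequence of times $\tau\to\infty$.
\end{proposition}

We first show that the lag is strictly monotone.

\begin{lemma}\label{lem-mono}
For $t>t_1$ and $\sigma\in I$, the function $\pm(z-\sigma)$ has no descent. Moreover, $\pm z_x>0$ on the open set $G=\{t>t_1,\ 0<x<a(t),\ z\in I\}$.
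\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq-zgeom} and Lemma~\ref{lem-sturm}. It implies that $\pm z_x\ge0$ on $G$. By \eqref{eq-z}, $z_x$ solves a homogeneous linear parabolic equation.

Suppose that $z_x=0$ at a point of $G$, at time $t'$, and let $\sigma$ be the value of $z$ there. By the strong maximum principle, $z=\sigma$ on the component of $G\cap\{t=t'\}$ through this point. That component must then be all of $(0,a(t'))$, so $z(\cdot,t')\equiv\sigma$. At slightly earlier times $z\in I$ on all of $M_t$. The strong maximum principle gives $z_x=0$ at those times too, and \eqref{eq-z} gives $z\equiv\sigma$. By continuity this extends back to time $t_1$, contrary to \eqref{eq-hyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-growth}]
The peanut also satisfies (ii). Hence, as $\lambda\to0$, both $\lambda^{-2}q(\lambda x,T+\lambda^2t)$ and $\lambda^{-2}\bq(\lambda x,T+\lambda^2t)$ converge to $-2(n-1)t$ in $C^\infty_{\rm loc}(\R\times(-\infty,0))$. The limit has nonzero time derivative. By \eqref{eq-lag} and the implicit function theorem, $\lambda^{-2}z(\lambda x,T+\lambda^2t)\to0$ in the same sense. In particular $Z=o(e^{-\tau})$ on $[-5,5]$.

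In rescaled variables, \eqref{eq-z} reads
\begin{equation}\label{eq-Z}
Z_\tau=\alpha Z_{yy}+\Bigl(\beta-\frac y2\Bigr)Z_y,\qquad\beta=\sqrt{T-t}\,B.
\end{equation}
Here $\alpha$ is even and $\beta$ is odd in $y$. Each term of $B$ in \eqref{eq-coeff} contains an $x$-derivative, and these tend to zero after rescaling. Thus $\alpha\to1$ and $\beta\to0$ in $C^\infty([-5,5])$ as $\tau\to\infty$.

The function $p=\pm Z_y$ solves
\[
p_\tau=\mathcal Ap:=\alpha p_{yy}+\Bigl(\alpha_y+\beta-\frac y2\Bigr)p_y+\Bigl(\beta_y-\frac12\Bigr)p.
\]
For $\psi=y(25-y^2)$ we have
\[
\psi''-\frac y2\psi'-\frac12\psi+\frac54\psi=\frac y4+\frac{3y^3}4.
\]
The remaining terms of $\mathcal A\psi$ are $(\alpha-1)\psi''+(\alpha_y+\beta)\psi'+\beta_y\psi$. Their sum is odd and tends to zero in $C^1$, so it is $o(1)\,y$. Therefore $e^{-5\tau/4}\psi$ is a subsolution on $[0,5]$ for large $\tau$, and it vanishes at both endpoints.

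Since $Z\to0\in I$, Lemma~\ref{lem-mono} gives $p>0$ on $(0,5]$ for large $\tau$. Also $p(0,\tau)=0$, and $p_y(0,\tau)>0$ by Hopf's lemma. So $p\ge c\,e^{-5\tau/4}\psi$ at one large time, and the maximum principle gives \eqref{eq-growth}.

Finally, suppose that $\pm Z(2,\tau)<0$ for all large $\tau$. Then $\mp Z>0$ on $[-2,2]$, because $\pm Z$ is even and increasing in $|y|$. For $\phi=4-y^2$ we have
\[
\phi''-\frac y2\phi'+\frac34\phi=1+\frac{y^2}4.
\]
So $e^{-3\tau/4}\phi$ is a subsolution of \eqref{eq-Z} on $[-2,2]$ for large $\tau$, and $\mp Z(0,\tau)\ge ce^{-3\tau/4}$. This contradicts $Z(0,\tau)=o(e^{-\tau})$.
\end{proof}

\section{Perturbations that shrink to a round point}\label{sec-sphere}

\begin{proof}[Proof of Proposition~\ref{prop-criterion}(a)]
Suppose that $M_t$ satisfies (ii), and put $s=T-t$. Since $Z_y(0,\tau)=0$, the estimate \eqref{eq-growth} with the sign $-$ gives
\[
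z_{xx}(0,t)=e^\tau Z_{yy}(0,\tau)\le-cs^{1/4}.
\]
Differentiate $q=\bq(x,t-z)$ twice at $x=0$, where $z_x=0$ and $z=o(s)$. By Lemma~\ref{lem-peanut}(b) and Lemma~\ref{lem-speed}, applied to the peanut,
\[
q_{xx}(0,t)=\bq_{xx}(0,t-z)-\bq_t(0,t-z)\,z_{xx}(0,t)\le Cs-cs^{1/4}.
\]
This is negative for small $s$, contrary to (ii). Hence (i) holds.
\end{proof}

\section{Perturbations that form a nondegenerate neckpinch}\label{sec-neck}

\begin{proof}[Proof of Proposition~\ref{prop-criterion}(b)]
Again put $s=T-t$. If (i) held, then for small $s$ Lemma~\ref{lem-peanut}(a) would give
\[
q(0,t)=(2n+o(1))s>\bq(0,t),\qquad a(t)\le Cs^{1/2}<\bar a(t).
\]
So $z$ would be positive at $x=0$ and negative at the tip, contrary to Lemma~\ref{lem-mono}. Hence (ii) holds, and Proposition~\ref{prop-growth} applies.

Choose a time $t$ with $s$ small and $Z(2,\tau)\ge0$. Integrating \eqref{eq-growth} over $[2,3]$ gives
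\[
z(3\sqrt s,t)>\sigma:=c_1s^{5/4},
\]
where $c_1>0$ does not depend on $t$. Since $\sigma\in I$, the function $z-\sigma$ has no descent. So $z\ge\sigma$ from $x=3\sqrt s$ all the way to the tip, and hence $q(x,t)\ge\bq(x,t-\sigma)$ for $x\ge3\sqrt s$. By Lemma~\ref{lem-peanut}(a), for $3\sqrt s\le x\le2s^{1/3}$,
\begin{equation}\label{eq-room}
q(x,t)\ge2(n-1)(s+\sigma)-Cs^{4/3}\ge2(n-1)s+c_1s^{5/4}.
\end{equation}

We place a smaller peanut in this region. With $\lambda=s^{1/4}$ and $\xi=s^{1/3}$, let
\[
P_{t'}=(\xi,0)+\lambda\,\bM_{T-(T-t')/\lambda^2},\qquad t\le t'<T.
\]
This is a mean curvature flow that encloses the point $(\xi,0)$ until time $T$. Its initial hypersurface $P_t$ is a translate of $s^{1/4}\bM_{T-\sqrt s}$. By Lemma~\ref{lem-peanut}(a), it lies in the set
\[
|x-s^{1/3}|\le Cs^{3/8},\qquad r^2\le2(n-1)s+Cs^{3/2}.
\]
For small $s$, \eqref{eq-room} shows that $P_t$ lies strictly inside $M_t$. By the avoidance principle, the distance between the two flows does not decrease. Therefore $q(\xi,T)>0$.

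There are arbitrarily late times $t$ with $Z(2,\tau)\ge0$, so we obtain points $\xi_j\downarrow0$ with $q(\xi_j,T)>0$. The last part of Proposition~\ref{prop-oneneck} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Fix $t_0\in(\bar t,T)$.

\subsection{The family \eqref{eq-family1}}
The profile $U_\epsilon$ describes the level set $\{\Theta+\epsilon x^2=t_0\}$. By the implicit function theorem this is a smooth hypersurface for small $\epsilon$, and it converges smoothly to $\bM_{t_0}$ as $\epsilon\to0$. It is admissible by Lemma~\ref{lem-peanut}(c), and its lag is $z(x,t_0)=\epsilon x^2$. Thus \eqref{eq-hyp} holds with $t_1=t_0$, $I=\R$, and the sign of $\epsilon$. Proposition~\ref{prop-criterion} gives part (a), and with it the first assertion of the theorem.

\subsection{The family \eqref{eq-family2}}
Fix $\epsilon>0$ so small that, for all $\bom$, the initial hypersurface lies in $W$, is admissible and has $X\cdot\nu>0$. Its lag has the same sign as
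\[
w=\eta_0(y/\ell_0)\bigl(\Omega_0+\Omega_2(y^2-2)\bigr).
\]
Since $q(0,T_*)=0$, we have $z(0,t)\to T_*-T$ as $t\to T_*$. The strong maximum principle for \eqref{eq-zgeom} then gives
\begin{equation}\label{eq-times}
\min z(\cdot,t_0)<T_*-T<\max z(\cdot,t_0).
\end{equation}
In particular $T_*>T$ for $\bom=(1,0)$, and $T_*<T$ for $\bom=(-1,0)$.

The time $T_*$ depends continuously on $\bom$. Indeed, it is the time at which the flow reaches the origin, so by the avoidance principle it is monotone under inclusion of admissible hypersurfaces. If $X\cdot\nu>0$ on $M$ and $\lambda>1$, then all hypersurfaces near $M$ lie between $\lambda^{-1}M$ and $\lambda M$. These dilations multiply $T_*-t_0$ by $\lambda^{-2}$ and $\lambda^2$, and continuity follows.

Each of the half circles $\pm\Omega_2>0$ therefore contains an $\bom$ with $T_*=T$. For this $\bom$, \eqref{eq-times} shows that $w$ takes both signs. So there is an $x_2\in(0,a(t_0))$ with the following properties. The function $\pm z(\cdot,t_0)$ is negative at $0$ and positive at $x_2$. It has exactly one zero in between, which is simple. It is nonnegative for $x\ge x_2$.

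The properties on $[0,x_2]$ persist up to some time $t_1>t_0$. The strong maximum principle then gives $\pm z(\cdot,t_1)>0$ on $[x_2,a(t_1)]$. Consequently, for all small $|\sigma|$, the function $\pm(z(\cdot,t_1)-\sigma)$ changes sign exactly once, from negative to positive. This is \eqref{eq-hyp}, with $I$ a small interval around $T_*-T=0$. By Proposition~\ref{prop-criterion}, the point found in $\Omega_2<0$ serves as $\bom_s$, and the point found in $\Omega_2>0$ serves as $\bom_c$. This proves part (b). \qed

\begin{thebibliography}{Hu90}

\bibitem[AAG]{AAG} S. Altschuler, S. B. Angenent and Y. Giga, \emph{Mean curvature flow through singularities for surfaces of rotation}, J. Geom. Anal. 5 (1995), 293--358.

\bibitem[ADS]{ADS} S. B. Angenent, P. Daskalopoulos and N. Sesum, \emph{Mean curvature flow near a peanut solution}, arXiv:2512.05077.

\bibitem[AV]{AV} S. B. Angenent and J. J. L. Vel\'azquez, \emph{Degenerate neckpinches in mean curvature flow}, J. Reine Angew. Math. 482 (1997), 15--66.

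\bibitem[CDS]{CDS} K. Choi, P. Daskalopoulos and N. Sesum, \emph{Formation and structural stability of nondegenerate neckpinches}, arXiv:2609.08112.

\bibitem[DHS]{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[EH]{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem[FM]{FM} A. Friedman and B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem[HK]{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546.

\bibitem[HV]{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Generic behaviour of one-dimensional blow up patterns}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 381--450.

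\bibitem[Hu84]{Hu84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

\bibitem[Hu90]{Hu90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem[HS]{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem[Ma]{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem[MM]{MM} H. Matano and F. Merle, \emph{Threshold and generic type I behaviors for a supercritical nonlinear heat equation}, J. Funct. Anal. 261 (2011), 716--748.

\bibitem[SS]{SS} F. Schulze and N. Sesum, \emph{Stability of neckpinch singularities}, arXiv:2006.06118.

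\bibitem[Sm]{Sm} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. 95 (1998), 225--236.

\bibitem[SX]{SX} A. Sun and J. Xue, \emph{Mean curvature flows with cylindrical singularities II: stability and genericity}, arXiv:2609.19390.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Nondegenerate neck pinches along the mean curvature flow}, arXiv:2603.11022.

\bibitem[Sz2]{Sz2} G. Sz\'ekelyhidi, \emph{Mean convex flows with surgery}, arXiv:2606.00964.

\bibitem[Wh]{Wh} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\end{thebibliography}

\end{document}
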